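\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\tH}{\widetilde H}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\prim}{\mathrm{prim}}
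\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Gale dual cubic fourfolds]{A direct proof that Gale dual cubic fourfolds
are birational Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohning, von Bothmer and Marquand showed that the Gale dual of a very general
non-syzygetic cubic fourfold is birational to it and is its only nontrivial
Fourier--Mukai partner. We give a direct proof which uses neither Gushel--Mukai
fourfolds nor computer algebra. The birational map comes from the LU
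decomposition of a $3\times3$ matrix. The equivalence comes from an explicit
matrix factorisation of the sum of the two equations, and exists whenever both
cubics are smooth. We also show that some special non-syzygetic cubics have no
equation of the form $\det(M)+L_1L_2L_3=0$, and we correct the statement
accordingly.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

It is natural to ask how much of the birational geometry of a smooth complex
cubic fourfold $X$ is determined by its Kuznetsov component
$\cA_X=\langle\cO,\cO(1),\cO(2)\rangle^\perp\subset\Db(X)$, introduced in
\cite{Kuz10}. Two smooth cubic fourfolds with equivalent Kuznetsov components
are called \emph{Fourier--Mukai partners}.

\begin{conjecture}[{Huybrechts, \cite[Ch.~7, Conj.~3.21]{Huy23}}]
Fourier--Mukai partners are birational.
\end{conjecture}

Fan and Lai \cite{FL} confirmed this for very general cubics containing a
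Veronese surface. Another test case is given by the \emph{non-syzygetic} cubics
of \cite{BFMQ}. These contain cubic scrolls $T_1,T_2$ which span different
hyperplanes $H_1,H_2$ and satisfy $T_1\cdot T_2=1$. Brooke, Frei and Marquand
\cite{BFM} found a birational Fourier--Mukai partner for a very general such
cubic. B\"ohning, von Bothmer and Marquand \cite{BBM} then proved that the
partner is unique and found its equation, as follows. If $X$ is given by
\begin{equation}\label{eX}
\det(M)+L_1L_2L_3=0,
\end{equation}
where $M$ is a $3\times 3$ matrix of linear forms, the twelve linear forms
$M_{ij},L_i$ define a surjection $\bC^{12}\to\bC^6$. Let $M'_{ij},L'_i$ be the
coordinate functions on its kernel. The \emph{Gale dual} of $X$ is the cubic
$X'=\{\det(M')-L_1'L_2'L_3'=0\}$.

The purpose of this paper is to give a simpler proof of their main theorem
\cite[Thm.~1.1]{BBM}, in the following form.

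\begin{theorem}\label{tMain}
Let $X$ be a smooth non-syzygetic cubic fourfold. If the surface
$X\cap H_1\cap H_2$ contains no plane, then $X$ has an equation \eqref{eX} with
$L_1,L_2,L_3$ pairwise linearly independent. For smooth cubics $X$ with an
equation \eqref{eX}, the following hold.
\begin{enumerate}
\item For general choices, $X'$ is smooth and birational to $X$, but not
isomorphic to $X$.
\item Whenever $X'$ is smooth, it is a Fourier--Mukai partner of $X$. For
general choices it is a nontrivial one.
\item For very general $X$, the only nontrivial Fourier--Mukai partner of $X$
is $X'$.
\end{enumerate}
\end{theorem}

This differs from the wording of \cite{BBM} in three places, and each change is
necessary. There the equation \eqref{eX} is asserted for every smooth
non-syzygetic cubic, by an argument that treats $X\cap H_1\cap H_2$ as a smooth
surface. Example~\ref{xPlanes} is a counterexample, and
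Proposition~\ref{pEquation} gives the exact condition under which a pair of
scrolls yields an equation. The other two changes make explicit how (2) has to
be read: the Gale dual of a smooth cubic can be singular, and it can be the
cubic itself (Example~\ref{xDual}).

The proofs in \cite{BFM,BBM} pass from $X$ and $X'$ to two Gushel--Mukai
fourfolds with the same EPW sextic. They then apply the birationality theorem
for period partners \cite{DK}, the comparison of Gushel--Mukai and cubic
categories \cite[Thm.~5.8]{KP18}, and the duality theorem
\cite[Thm.~1.6]{KP23}, which rests on homological projective duality for
categorical cones. In \cite{BBM}, computer algebra is needed both to identify
the two cubics and to tell them apart, and the count of partners uses the
description of the image of the period map. We use none of these. Nor do we use
the recent derived Torelli theorem of Guo and Zhang \cite{GZ}.

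Our strategy is as follows. The cubics $X$ and $X'$ are orthogonal linear
sections of one cubic in $\bP^{11}$. That cubic is simply covered by a family of
$\bP^5$'s which is stable under taking orthogonals, and birationality follows at
once. For the equivalence, we write down commuting matrices $\mathbf a,\mathbf b$
of linear forms and a bilinear form $t$ such that the equations $f,f'$ of $X,X'$
satisfy
\[
f+f'=(\mathbf a^3-t\mathbf a)-(\mathbf b^3-t\mathbf b)
=(\mathbf a-\mathbf b)(\mathbf a^2+\mathbf a\mathbf b+\mathbf b^2-t).
\]
This factorisation gives a sheaf on $X\times X'$, which is the Fourier--Mukai
kernel. A divisibility argument in the Mukai lattice shows both that the functor
is faithful and that $X\not\cong X'$ in general. Fullness follows by comparing
Euler characteristics. For (3) we then only need an upper bound on the number of
partners.

Several ideas are borrowed. The gluing step in Proposition~\ref{pEquation} is
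from \cite{BBM}, and counting partners by overlattices follows
\cite{FL,BBM,BBM2}. The matrix $\mathbf a$ was suggested by the Hessian of the
Cartan cubic, which is known to give a matrix factorisation and Ulrich bundles
of rank nine \cite{IM,KS}. The test for fullness adapts the method of Mukai
\cite{Muk} and Bridgeland--Maciocia \cite{BM} to the projections of points to
$\cA_X$, which were studied by Ouchi \cite{Ouc}.

Section~\ref{sNonsyz} treats the equation and Section~\ref{sCount} the bound on
the number of partners. The birational map is constructed in Section~\ref{sBir}
and the kernel in Section~\ref{sKernel}. Section~\ref{sEquiv} completes the
proof of Theorem~\ref{tMain}. Section~\ref{sExamples} contains the examples,
which are not needed for the proof.

\section{Non-syzygetic cubic fourfolds and determinantal sheaves}\label{sNonsyz}

Let $X=\{f=0\}\subset\bP^5$ be a smooth cubic with hyperplane class $h$. Recall
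that an $m$-dimensional sheaf on $\bP^n$ is \emph{Ulrich} if it has a linear
resolution of length $n-m$ starting with a trivial bundle. Equivalently, its
direct image under a finite linear projection to $\bP^m$ is a trivial bundle
\cite[Prop.~2.1]{ES}; the rank of that bundle is the multiplicity of the sheaf.
Maps between trivial bundles on $\bP^m$ are constant. So the kernel, image and
cokernel of a map between $m$-dimensional Ulrich sheaves are Ulrich or zero.

Since $\operatorname{Pic}X=\bZ h$, a three-dimensional Ulrich sheaf on $X$ has
multiplicity divisible by $3$. We call it \emph{determinantal} if the
multiplicity is $3$. It then has rank one on a hyperplane section. Thus the
determinantal sheaves are the sheaves
\[
S=\coker\bigl(M\colon\cO_H(-1)^3\to\cO_H^3\bigr),\qquad
H=\{L=0\},\quad f=\det M+LQ,
\]
and any nonzero map between two of them is an isomorphism.

For a class $F$ in the K-theory of $X$, write $\ch F=p_F(h)+\alpha(F)$, where
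$p_F$ is a polynomial and $\alpha(F)\in H^4(X,\bQ)_\prim$. The class $\alpha(F)$
is additive and unchanged by twisting. Riemann--Roch reads
\[
\chi(F,G)=\int_Xp_F(-h)\,p_G(h)
\bigl(1+\tfrac32h+\tfrac54h^2+\tfrac34h^3+\tfrac13h^4\bigr)
+\alpha(F)\cdot\alpha(G),
\]
and $(1-e^{-3h})p_F(h)$ is the Chern character of $F$ on $\bP^5$. For a
determinantal sheaf the latter is $3(1-e^{-h})^2$, which gives
$p(-h)p(h)=-h^2+\frac7{12}h^4$. For an Ulrich bundle of rank nine it is
$27(1-e^{-h})$, which gives $p(-h)p(h)=81-54h^2+\frac{45}2h^4$. For sheaves
$S_i$ of the first kind and $E_i$ of the second, we obtain
\begin{align}
\chi(S_1,S_2)&=-2+\alpha(S_1)\cdot\alpha(S_2),&
\chi(S_1,S_2(-1))&=1+\alpha(S_1)\cdot\alpha(S_2),\label{eChiS}\\
\chi(E_1,E_2)&=-54+\alpha(E_1)\cdot\alpha(E_2),&
\chi(E_1,E_2(-1))&=27+\alpha(E_1)\cdot\alpha(E_2).\label{eChiE}
\end{align}

\begin{lemma}\label{lDet}
Let $S=\coker M|_H$ be a determinantal sheaf.
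\begin{enumerate}
\item[a)] If two rows of $M|_H$ drop rank along a reduced surface $T$, then
$\alpha(S)=T-h^2$.
\item[b)] We have $\alpha(S)^2=4$, and $\alpha(S)$ determines $S$. In
particular, $X$ has only finitely many determinantal sheaves.
\end{enumerate}
\end{lemma}

\begin{proof}
The generator belonging to the remaining row spans a subsheaf
$\cO_{X\cap H}\subset S$. The quotient has generic rank one on $T$, and
$\deg T=3$. This gives a).

The triples $(M,L,Q)$ defining smooth cubics form an irreducible variety, over
which $\alpha(S)$ is locally constant. For a general triple, $T$ is a smooth
cubic scroll, so $T^2=7$ \cite[\S4.1]{Has}. Hence $\alpha(S)$ is always an
integral Hodge class of square $4$, and there are finitely many of these on $X$.
If $\alpha(S_1)=\alpha(S_2)$, then $\chi(S_1,S_2)=2$. The sheaves $S_i(-1)$ lie
in $\cA_X$, whose Serre functor is $[2]$ \cite{Kuz10}. So there is a nonzero map
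between them in one direction, and $S_1\cong S_2$.
\end{proof}

From now on we put $l_i=-L_i$, so that \eqref{eX} becomes
\begin{equation}\label{eF}
f=\det M-l_1l_2l_3 .
\end{equation}
In twelve independent variables, this cubic is singular exactly where $M$ has
rank at most one and two of the $l_i$ vanish. That locus has codimension six, so
a general equation \eqref{eF} on $\bP^5$ is smooth by Bertini's theorem.

\begin{lemma}\label{lBasic}
Suppose that \eqref{eF} is smooth. Put $S_i=\coker M|_{l_i=0}$ and
$\alpha_i=\alpha(S_i)$.
\begin{enumerate}
\item[a)] For $i\ne j$, the matrix $M$ has rank at least two on $\{l_i=l_j=0\}$,
and $l_i,l_j$ are linearly independent.
\item[b)] The nine entries of $\adj M$ and the three products $l_il_j$, $i<j$,
are linearly independent and have no common zero.
\item[c)] We have $\alpha_1+\alpha_2+\alpha_3=0$ and $\alpha_i\cdot\alpha_j=-2$
for $i\neq j$.
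\end{enumerate}
\end{lemma}

\begin{proof}
A common zero of the twelve quadrics would be a singular point of $X$. This
gives a), because the locus where $M$ has rank at most one meets every $\bP^4$.
The nine minors of a generic matrix minimally generate a Cohen--Macaulay ideal
of codimension four. On $\{l_1=l_2=0\}$ the minors of $M$ still have codimension
four, so the minimal resolution specialises and they stay independent. A linear
relation in b) therefore involves only the $l_il_j$. Restricting it to each
hyperplane $l_i=0$ shows that it is trivial.

The sheaf $\coker M|_X$ has $\alpha=0$. It is the quotient of $\coker M$ by
$l_1l_2l_3$, so it is filtered by twists of $S_1,S_2,S_3$. Together with
$\alpha_i^2=4$ this proves c).
\end{proof}

Now let $X$ be non-syzygetic. The ideal of $T_i\subset H_i$ is generated by the
minors of a $2\times3$ matrix of linear forms, and it contains $f|_{H_i}$. Adding
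a third row, we can write $f|_{H_i}=\det M_i$. Put $S_i=\coker M_i$ and
$\Sigma=X\cap H_1\cap H_2$.

\begin{proposition}\label{pEquation}
Exactly one of the following holds.
\begin{enumerate}
\item[a)] There is an equation \eqref{eF} with $H_i=\{l_i=0\}$ and
$S_i\cong\coker M|_{H_i}$ for $i=1,2$.
\item[b)] $\Sigma$ contains a plane, at some point of which $M_1$ has rank at
most one.
\end{enumerate}
\end{proposition}

\begin{proof}
The two cases exclude each other by Lemma~\ref{lBasic}~a). Let $l_i$ be an
equation of $H_i$. We have $(T_1-h^2)\cdot(T_2-h^2)=-2$, so
$\chi(S_1,S_2(-1))=-1$ by \eqref{eChiS}. The form $l_1$ kills $S_1$ and is a
nonzerodivisor on $S_2$. Hence the sequence
$0\to S_2(n-1)\to S_2(n)\to S_2(n)|_\Sigma\to0$ gives
\[
\Ext^1(S_1,S_2(n-1))=\Hom(S_1|_\Sigma,S_2(n)|_\Sigma),
\]
and likewise with the indices exchanged. For $n=-1$ this group vanishes, since
the source is globally generated and the target has no sections. Thus
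$\Ext^3(S_1,S_2(-1))=\Ext^1(S_2,S_1(-2))^*=0$. As the Euler characteristic is
negative, there is a nonzero map $S_1|_\Sigma\to S_2|_\Sigma$.

Lifting it to the resolutions gives nonzero constant matrices $g,g'$ with
$gM_1=M_2g'$ on $H_1\cap H_2$. They have the same rank, because $f$ does not
vanish on this $\bP^3$.

Suppose that they are singular. Then $M_1$ maps $\ker g'$ to $\ker g$, so it is
block triangular on $H_1\cap H_2$, and one diagonal block is a linear form. On
the plane defined by this form, $M_1$ has a zero row or column. The remaining
$2\times3$ or $3\times 2$ matrix drops rank somewhere on the plane, so b) holds.

If they are invertible, then $\det g=\det g'$, and we replace $M_1$ by
$gM_1g'^{-1}$. Now $M_1$ and $M_2$ agree on $H_1\cap H_2$, so they are
restrictions of one matrix $M$. The cubic $f-\det M$ is divisible by $l_1l_2$,
so a) holds.
\end{proof}

\section{Bounding the number of Fourier--Mukai partners}\label{sCount}

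Let $A(X)\subset H^4(X,\bZ)$ be the lattice of Hodge classes and $T(X)$ its
orthogonal complement. We use the local Torelli theorem and Voisin's global one
\cite{Voi}: two smooth cubic fourfolds are isomorphic if there is a Hodge
isometry of their lattices $H^4$ preserving $h^2$.

For a smooth cubic \eqref{eF} put
$\Lambda=\langle h^2,\alpha_1,\alpha_2\rangle\cong\langle3\rangle\oplus A_2(2)$.
Then $\Lambda^*/\Lambda=(\bZ/2)^2\oplus(\bZ/3)^2$. The elements of order two are
the $\alpha_i/2$, of square $1$. The $3$-part has the orthogonal basis $h^2/3$,
$(\alpha_1-\alpha_2)/3$, in which the form is $(m^2+n^2)/3$ modulo $\bZ$. This
form is anisotropic and $H^4(X,\bZ)_\prim$ is even, so $\Lambda$ is saturated.

\begin{lemma}\label{lGeneral}
The smooth cubics \eqref{eF} have $18$ moduli. For a very general one,
$A(X)=\Lambda$, and the only Hodge isometries of $T(X)$ are $\pm1$.
\end{lemma}

\begin{proof}
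The substitutions $(M,l_i)\mapsto(gMg'^{-1},c_il_i)$ with $\det g=\det g'$ and
$c_1c_2c_3=1$ form a group $\Gamma$ of dimension $18$ and preserve $f$. Suppose
that two expressions $(M,l)$ and $(\tilde M,\tilde l)$ of $f$ have the same
sheaves $S_1$ and $S_2$. Using $\Gamma$ we arrange that $\tilde l_1=l_1$,
$\tilde l_2=l_2$, and $\tilde M=M$ on $l_1=0$. On $l_2=0$ we have
$\tilde M=gMg'^{-1}$ for some $g,g'$. This pair is an automorphism of $\coker M$
on the cubic surface $X\cap\{l_1=l_2=0\}$, which is a line bundle by
Lemma~\ref{lBasic}~a). So $g=g'$ is a scalar, and the two expressions coincide.
The same argument shows that $\Gamma$ acts freely.

By Lemma~\ref{lDet}, the expressions of a given $f$ therefore form finitely many
free $\Gamma$-orbits, and the number of moduli is $72-18-36=18$. Hence the
periods fill an open subset of the $18$-dimensional period domain of
$\Lambda^\perp$. A very general period is orthogonal to no nonzero vector of
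$\Lambda^\perp$, and is an eigenvector of no isometry other than $\pm1$.
\end{proof}

\begin{remark}
All classes in $\Lambda$ have degree divisible by $3$. So the cubics in
Proposition~\ref{pEquation}~b) have a fourth independent Hodge class, and at most
$17$ moduli. By the proof above, a $\Gamma$-invariant proper closed set of
expressions $(M,l)$ also gives at most $17$ moduli. It thus makes no difference
whether ``very general'' refers to the non-syzygetic cubic or to its equation.
\end{remark}

\begin{proposition}\label{pCount}
A very general $X$ has at most two Fourier--Mukai partners, including itself.
\end{proposition}

\begin{proof}
Let $Y$ be a partner. The equivalence is of Fourier--Mukai type
\cite[Thm.~1.3]{LPZ}, so it induces a Hodge isometry $T(Y)\cong T:=T(X)$
\cite[Prop.~3.4]{Huy17}. As $H^4$ is unimodular, $A(Y)$ is a positive definite
lattice of rank three with the same discriminant bilinear form as $\Lambda$.
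Modulo $3$ its intersection form has rank one, so the isotropic vector $h^2$ lies
in the radical. Hence $\bZ h^2$ is an orthogonal summand of $A(Y)$. The
complement has discriminant group $(\bZ/2)^2\oplus\bZ/3$, so it is twice an
integral binary form of determinant $3$. It is therefore $A_2(2)$ or
$\langle2\rangle\oplus\langle6\rangle$. The second is impossible, because the
elements of order two in $\Lambda^*/\Lambda$ have integral square. Thus
$(A(Y),h^2)\cong(\Lambda,h^2)$.

By the Torelli theorem, $Y$ is determined by the anti-isometry
$\Lambda^*/\Lambda\to T^*/T$ which glues $\Lambda\oplus T$ to $H^4(Y,\bZ)$. There
are $6\cdot8=48$ anti-isometries, the two factors being the orders of the
isometry groups of the $2$-part and the $3$-part. The group
$O(A_2(2))\times\{\pm1_T\}=\mathfrak S_3\times\{\pm1\}\times\{\pm1\}$ permutes
them without changing $Y$. It acts freely: $\mathfrak S_3$ permutes the
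$\alpha_i/2$, the first sign acts on only one basis vector of the $3$-part, and
the second acts on both. So there are $48/24=2$ orbits.
\end{proof}

\section{Gale dual cubics are birational}\label{sBir}

Give $W=\Mat_3\oplus\bC^3$ the symmetric bilinear form
\[
\langle(M,l),(N,l')\rangle=\tr(MN)-l_1l_1'-l_2l_2'-l_3l_3',
\]
and let $\widehat X=\{\det M=l_1l_2l_3\}\subset\bP(W)$. A smooth equation
\eqref{eF} identifies $X$ with $\widehat X\cap\bP(V)$ for some $V\in\Gr(6,W)$.
Putting $N=M'^{\,t}$ and $l_i'=L_i'$, we see that
\[
X'=\widehat X\cap\bP(V^\perp).
\]
Both cubics are smooth for $V$ in a dense open set $\cU\subset\Gr(6,W)$.

Let $G$ be the group of lower triangular $3\times 3$ matrices with determinant
$1$ and second row $(0,1,0)$. For $g,g'\in G$ put
\[
W_{g,g'}=\bigl\{\bigl(gRg'^{-1},(R_{11},R_{22},R_{33})\bigr)\;:\;
R\text{ upper triangular}\bigr\}.
\]
This is a six-dimensional subspace with $\bP(W_{g,g'})\subset\widehat X$. Since
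$\tr(RR')=\sum R_{ii}R'_{ii}$ for upper triangular matrices, we have
\begin{equation}\label{ePerp}
W_{g,g'}^\perp=W_{g',g}.
\end{equation}
Multiplying both $g$ and $g'$ on the right by $\diag(s,1,s^{-1})$ does not change
the subspace. So we get a family $W_\beta$ indexed by
$\beta\in B=(G\times G)/\bC^*$.

\begin{lemma}\label{lLU}
A general point $(M,l)$ of $\widehat X$ lies on $\bP(W_\beta)$ for exactly one
$\beta\in B$.
\end{lemma}

\begin{proof}
We normalise $g'_{11}=1$, so that $g'$ is the identity matrix with its last row
replaced by some $(p,q,1)$. We have to solve $Mg'=gR$, where $R$ has diagonal
$l$. The second row of $gR$ is $(0,l_2,*)$, so $M_{21}+pM_{23}=0$ and
$M_{22}+qM_{23}=l_2$. This determines $g'$. The leading principal minors of $Mg'$
are then $m=M_{11}+pM_{13}$, $ml_2$ and $l_1l_2l_3$, which are nonzero in
general. Hence $Mg'=gR$ for a unique lower triangular $g$ and a unique upper
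triangular $R$ with diagonal $l$. Comparing second rows and determinants shows
that $g\in G$.
\end{proof}

\begin{proposition}\label{pBir}
For general $V$, the cubics $X$ and $X'$ are birational.
\end{proposition}

\begin{proof}
The variety $I=\{(V,\beta,x):x\in\bP(V\cap W_\beta)\}$ is a Grassmann bundle over
a projective bundle over $B$, hence irreducible. By Lemma~\ref{lLU} it is
birational to the total space $\mathcal X=\{(V,x):x\in\widehat X\cap\bP(V)\}$ of
our family of cubics. The pairs $(V,\beta)$ with $\dim(V\cap W_\beta)=1$ form a
dense open subset of $I$. Since
$\dim(V^\perp\cap W_\beta^\perp)=\dim(V\cap W_\beta)$, equation \eqref{ePerp}
shows that taking orthogonals is an involution of this subset. So $\mathcal X$
has a birational involution covering $V\mapsto V^\perp$. Now restrict it to a
general fibre.
\end{proof}

\begin{remark}
Explicitly, $x$ is sent to the point $\bP(V^\perp\cap W_\beta^\perp)$, with
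$\beta$ as in Lemma~\ref{lLU}. Birationality specialises in smooth proper
families over a curve \cite[Thm.~1]{KT}, so $X$ and $X'$ are in fact birational
for every $V\in\cU$.
\end{remark}

\section{A matrix factorisation and the Fourier--Mukai kernel}\label{sKernel}

Fix $V\in\cU$. We write $x=(M,l)\in V$ and $y=(N,l')\in V^\perp$, and put
\[
f=\det M-l_1l_2l_3,\quad f'=\det N-l_1'l_2'l_3',\quad u_i=l_il_i',\quad
t=\tr(MN)=u_1+u_2+u_3 .
\]
Indices are taken modulo $3$, and scalars are identified with scalar matrices.

For $3\times3$ matrices let $\rho(Z)=Z-\frac12\tr Z$ and
$Y\times Z=\adj(Y+Z)-\adj Y-\adj Z$. Multiplicativity of the adjugate and the
Cayley--Hamilton theorem give
\begin{equation}\label{eCross}
\begin{gathered}
(gYg')\times(gZg')=\adj(g')\,(Y\times Z)\adj(g),\\
Y\times Z=YZ+ZY-\tr(Y)Z-\tr(Z)Y+\tr(Y)\tr(Z)-\tr(YZ).
\end{gathered}
\end{equation}
In particular $1\times Z=\tr Z-Z=-\rho^{-1}(Z)$. Let $J=J_0\oplus J_1\oplus J_2$
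be the sum of three copies of $\Mat_3$. Define operators $a,a'$ on $J$ and
$b,b'$ on $\bC^3$ by
\begin{align*}
a(Z_0,Z_1,Z_2)&=\bigl(\rho(Z_2M),\ MZ_0,\ -M\times Z_1\bigr),
&(bv)_j&=l_{j+1}v_{j+1},\\
a'(Z_0,Z_1,Z_2)&=\bigl(\rho(NZ_1),\ -N\times Z_2,\ Z_0N\bigr),
&(b'v)_j&=l'_jv_{j-1}.
\end{align*}

\begin{lemma}\label{lCubic}
The operators $\mathbf a=a+a'$ and $\mathbf b=b+b'$ satisfy
\[
\mathbf a^3-t\mathbf a=\det M+\det N,\qquad
\mathbf b^3-t\mathbf b=l_1l_2l_3+l_1'l_2'l_3' .
\]
\end{lemma}

\begin{proof}
The second identity is the Cayley--Hamilton theorem for $\mathbf b$. For the
first, note that conjugation by $(Z_0,Z_1,Z_2)\mapsto(Z_0^t,Z_2^t,Z_1^t)$ turns
$a'$ into the operator $a$ of the matrix $N^t$. So it suffices to show, for all
matrices $M$ and $N$, that
\[
a^3=\det M,\qquad a^2a'+aa'a+a'a^2=\tr(MN)\,a .
\]
Replacing $(M,N)$ by $(gM,Ng^{-1})$ with $g\in\mathrm{SL}_3$ conjugates both
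operators by $(Z_0,Z_1,Z_2)\mapsto(Z_0,gZ_1,Z_2g^{-1})$. By homogeneity and
density we may thus assume $M=1$. Then $a$ permutes the $J_i$ cyclically through
the maps $1,\rho^{-1},\rho$, so $a^3=1$. It follows that $a^2a'+aa'a+a'a^2$
commutes with $a$, and we need only evaluate it on $Z\in J_0$. By \eqref{eCross}
the result is
\[
\rho(ZN)+\rho(NZ)-N\times(Z-\tr Z)=\tr(N)Z\in J_1.\qedhere
\]
\end{proof}

On $P=J\otimes\bC^3$ the operators $\mathbf a$ and $\mathbf b$ commute, so
\begin{equation}\label{eMF}
(\mathbf a-\mathbf b)(\mathbf a^2+\mathbf a\mathbf b+\mathbf b^2-t)=f+f' .
\end{equation}
Grade $P$ by the $27$-dimensional spaces $P_k=\bigoplus_jJ_{j+k}\otimes e_j$.
Then $a-b$ has degree $1$ and $a'-b'$ has degree $-1$. Let
\[
\delta\colon P_{k+1}^*\to P_k^*,\qquad\delta'\colon P_{k-1}^*\to P_k^*
\]
be their transposes. They are linear in $x$ and in $y$, respectively. Split the
transpose of the second factor of \eqref{eMF} as $\epsilon+\eta+\epsilon'$, with
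terms of bidegree $(2,0),(1,1),(0,2)$ in $(x,y)$. Then
\begin{equation}\label{eRel}
\delta\epsilon=f,\qquad\delta'\epsilon=-\delta\eta,\qquad
\delta'\eta=-\delta\epsilon',\qquad\delta'\epsilon'=f',
\end{equation}
and the same relations hold with all products reversed.

\begin{definition}
On $\bP(V)\times\bP(V^\perp)$ we put
\[
\cK=\coker\Bigl((\delta,\delta')\colon
P_1^*\otimes\cO(-1,0)\ \oplus\ P_2^*\otimes\cO(0,-1)\to P_0^*\otimes\cO\Bigr).
\]
This sheaf is killed by $f$ and $f'$, so it lives on $X\times X'$.
\end{definition}

To describe its support, put $D=\tr(\adj M\adj N)-u_1u_2-u_1u_3-u_2u_3$. On
$X\times X'$ we have
\begin{equation}\label{eChar}
\det(s-NM)=(s-u_1)(s-u_2)(s-u_3)+sD .
\end{equation}
By Lemma~\ref{lBasic}~b), $D(x,\cdot)$ is a nonzero quadric for every $x\in X$,
and so is $D(\cdot,y)$ for every $y\in X'$.

\begin{lemma}\label{lSupp}
The support of $\cK$ contains the divisor $\{D=0\}\subset X\times X'$. It
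contains $\{x\}\times X'$ only if $l_1(x)=l_3(x)=0$, and it contains
$X\times\{y\}$ only if $l_1'(y)=l_3'(y)=0$.
\end{lemma}

\begin{proof}
The dual of the fibre of $\cK$ at $(x,y)$ is the space of solutions of
\begin{align*}
MZ_0&=l_1Z_1,&-M\times Z_1&=l_2Z_2,&\rho(Z_2M)&=l_3Z_0,\\
\rho(NZ_1)&=l_1'Z_0,&-N\times Z_2&=l_2'Z_1,&Z_0N&=l_3'Z_2 .
\end{align*}
Suppose that $D=0$ and $l_1l_2l_3\neq0$. By \eqref{eChar} there is a basis in
which $NM$ is upper triangular with diagonal $u_1,u_2,u_3$. Let $Z_0$ be the
elementary matrix $E_{13}$ in that basis. Then $\tr Z_0=0$, $NMZ_0=u_1Z_0$,
$Z_0NM=u_3Z_0$ and $(NM)\times Z_0=-u_2Z_0$. By \eqref{eCross}, we get a solution
on setting $Z_1=MZ_0/l_1$ and $Z_2=l_3Z_0M^{-1}$. Such points are dense in
$\{D=0\}$, because no $D(x,\cdot)$ vanishes identically. This proves the first
claim.

Now take a nonzero solution at a point where $u_1\ne u_3$ and at least one of
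$l_1l_2l_3$ and $l_1'l_2'l_3'$ is nonzero. Then $Z_0\neq0$, and
$\rho(NMZ_0)=u_1Z_0$, $\rho(Z_0NM)=u_3Z_0$. Taking traces gives
$\tr Z_0=\tr(NMZ_0)=0$. So $u_1$ and $u_3$ are eigenvalues of $NM$. By
\eqref{eChar} we get $u_1D=u_3D=0$, hence $D=0$. Therefore
\[
\Supp\cK\subset\{(u_1-u_3)D=0\}\cup\{l_1l_2l_3=l_1'l_2'l_3'=0\},
\]
and the other two claims follow from Lemma~\ref{lBasic}~a).
\end{proof}

Since $(\delta,\epsilon)$ is a matrix factorisation of $f$ and $X$ is smooth,
$\cE_k=\coker(\delta\colon P_{k+1}^*\otimes\cO(-1)\to P_k^*\otimes\cO)$ is an
Ulrich bundle of rank nine on $X$. At each point of $X$ we have
$\ker\delta=\im\epsilon$ and $\ker\epsilon=\im\delta$. In particular
$\cR=(P_2^*\otimes\cO_X)/\im\epsilon$ is a bundle of rank $18$. In the same way
we have bundles $\cE_k'=(P_k^*\otimes\cO_{X'})/\im\delta'$ and
$\cR'=(P_1^*\otimes\cO_{X'})/\im\epsilon'$ on $X'$.

We will use the following fact.
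\begin{itemize}
\item[$(*)$] On a smooth variety, a complex of vector bundles
$0\to F_2\to F_1\to F_0\to0$ which is exact outside codimension two has
cohomology only at $F_0$.
\end{itemize}
Indeed, $F_2\to\ker(F_1\to F_0)$ is a map of reflexive sheaves which is an
isomorphism in codimension one.

\begin{lemma}\label{lRes}
On $X\times\bP(V^\perp)$ and on $\bP(V)\times X'$, respectively, there are exact
sequences
\begin{gather}
0\to\cE_2(-1)\boxtimes\cO(-2)\xrightarrow{\ \eta\ }\cR\boxtimes\cO(-1)
\xrightarrow{\ \delta'\ }\cE_0\boxtimes\cO\to\cK\to0,\label{eRes}\\
0\to\cO(-2)\boxtimes\cE_1'(-1)\xrightarrow{\ \eta\ }\cO(-1)\boxtimes\cR'
\xrightarrow{\ \delta\ }\cO\boxtimes\cE_0'\to\cK\to0.\label{eRes2}
\end{gather}
\end{lemma}

\begin{proof}
The two cases are symmetric, and we treat the first. By \eqref{eRel} the maps are
well defined and form a complex with cokernel $\cK$. At a point with $f'(y)\ne0$
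the matrix $\delta'$ is invertible, so the second map is onto. The first is
injective there: if $\eta v\in\im\epsilon$, then
$\delta'\epsilon v=-\delta\eta v=0$, so $v\in\ker\epsilon=\im\delta$. The ranks
are $9,18,9$, so the complex is exact away from $X\times X'$.

By Lemma~\ref{lSupp}, $\Supp\cK$ has codimension two in $X\times\bP(V^\perp)$. On
its complement, $\eta$ maps $\cE_2(-1)\boxtimes\cO(-2)$ to the rank nine bundle
$\ker\delta'$, and the divisor of its determinant is a multiple of $X\times X'$.
Both bundles have degree $-18$ in the direction of $\bP(V^\perp)$, so the
multiple is zero. Now apply $(*)$.
\end{proof}

Let $\alpha_i'$ be the classes of Lemma~\ref{lBasic} for the equation $f'$.

\begin{lemma}\label{lAlpha}
We have $\alpha(\cE_k')=3\alpha'_{1-k}$.
\end{lemma}

\begin{proof}
Let $c_i$ be the transpose of $a'|_{J_i}$, so that $c_2c_1c_0=\det N$. Up to
constant invertible matrices, $c_0=N^{\oplus3}$ and $c_1=(N^t)^{\oplus3}$. With
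$(p,q,r)=(l'_{-k},l'_{1-k},l'_{2-k})$, the sheaf $\cE_k'$ is the cokernel on
$\bP^5$ of
\[
\begin{pmatrix}c_0&-q&0\\0&c_1&-r\\-p&0&c_2\end{pmatrix}.
\]
Filter it by the subsheaf generated by the first block of generators, and the
subsheaf generated by the first and third blocks. The top quotient is
$\coker c_1|_{r=0}$. Since $c_1$ is injective modulo $r$, the middle quotient is
$\coker(c_2c_1)|_{p=0}$. Both are torsion on $X'$, so the bottom piece is
$\cO_{X'}^9$.

Up to twist, the top quotient is three copies of
$\mathcal Ext^1_{X'}(\coker N|_{r=0},\cO_{X'})$, so it has
$\alpha=-3\alpha'_{2-k}$. The middle one is the quotient of
$\cO^9_{X'\cap\{p=0\}}$ by a twist of $\coker c_0|_{p=0}$, so it has
$\alpha=-3\alpha'_{-k}$. We conclude by Lemma~\ref{lBasic}~c).
\end{proof}

\section{The equivalence of Kuznetsov components}\label{sEquiv}

Let $\pr\colon\Db(X)\to\cA_X$ be the left adjoint of the inclusion. We recall
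from \cite[\S2]{AT} that the topological K-theory $\tH(X)$ of $\cA_X$, with the
pairing $-\chi$, is an even unimodular lattice. The classes with $\alpha=0$ form
a sublattice $A_2$, whose orthogonal complement is $H^4(X,\bZ)_\prim$ with the
sign of the form reversed. Fourier--Mukai functors induce maps of these lattices
which respect Hodge structures and adjunction.

Let $\Phi\colon\Db(X)\to\Db(X')$ be the Fourier--Mukai functor with kernel
$\cK(-3,-1)$, and let $\Phi^R$ be its right adjoint. The bundles
$\cO(-1),\dots,\cO(-5)$ on $\bP^5$ have no cohomology. Hence \eqref{eRes} shows
that $\Phi$ takes values in $\cA_{X'}$, and \eqref{eRes2} shows that it kills
$\cO,\cO(1),\cO(2)$. Thus $\Phi=\Phi\circ\pr$. From \eqref{eRes2} we also get
\[
\Phi(\cO(3))=\cE_0'(-1),\qquad\Phi(\cO(-1))=\cE_1'(-2)[-3].
\]

\begin{lemma}\label{lIsom}
The restriction of $\Phi$ to $A_2$ preserves the pairing. There is a class
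$\mu\in A_2$ of square $6$ with $\alpha(\Phi\mu)=\alpha_1'-\alpha_3'$.
\end{lemma}

\begin{proof}
The classes
\begin{align*}
\kappa_0=[\pr\cO(3)]&=[\cO(3)]-6[\cO(2)]+15[\cO(1)]-19[\cO],\\
\kappa_1=[\pr\cO(-1)]&=[\cO(-1)]-[\cO(2)]+6[\cO(1)]-15[\cO]
\end{align*}
have $\kappa_0^2=\kappa_1^2=18$ and $\kappa_0\cdot\kappa_1=9$, so they span
$A_2\otimes\bQ$. By \eqref{eChiE} and Lemma~\ref{lAlpha}, their images have
square $54-36=18$ and product $\chi(\cE_0',\cE_1'(-1))=27-18=9$. The vector
$\kappa_0+\kappa_1$ has square $54$, and every such vector in $A_2$ is divisible
by $3$. Take $\mu=(\kappa_0+\kappa_1)/3$.
\end{proof}

Suppose that $X$ is very general. By Lemma~\ref{lGeneral}, the complement
$T(X)^\perp\subset\tH(X)$ has rank four and discriminant $36$. It therefore
equals its sublattice $A_2\oplus\langle\alpha_1,\alpha_2\rangle$. A vector of
square $6$ in $A_2$ pairs with $A_2$ into $3\bZ$, so $\mu/3$ is an integral
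linear form on $T(X)^\perp$. By unimodularity it is represented by some
$w\in\tH(X)$. In other words,
\begin{equation}\label{eGlue}
3w=\mu+\tau\qquad\text{with }w\in\tH(X),\ \tau\in T(X).
\end{equation}

\begin{lemma}\label{lFaithful}
For every $V\in\cU$, the functor $\Phi$ is faithful on $\cA_X$.
\end{lemma}

\begin{proof}
We first show that $\Phi$ is nonzero on $H^{1,3}(X)=\bC\sigma$. Suppose that this
fails for a very general $V$. Then $\Phi$ kills $T(X)$, so $\Phi\mu=3\Phi w$ by
\eqref{eGlue}. This contradicts $(\Phi\mu)^2=6$.

For any $V\in\cU$ write $\Phi^R\Phi\sigma=c\sigma$. Then
$c\,\sigma\cdot\bar\sigma=\Phi\sigma\cdot\overline{\Phi\sigma}$, so $c\ne0$ if
and only if $\Phi\sigma\ne0$. By Lemma~\ref{lRes} the sheaves $\cK$ form a flat
family over $\cU$, so $\Phi^R\Phi$ is an endomorphism of the local system $\tH$.
Thus $c$ is a continuous function on the connected space $\cU$ with values in a
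fixed finite set of eigenvalues. It is constant, hence nowhere zero.

Now we use the trace maps to Hochschild homology,
\[
\mathrm{Tr}\colon\Ext^2(F,F)\to HH_{-2}(\cA_X)=H^{1,3}(X),\qquad F\in\cA_X .
\]
They commute with Fourier--Mukai functors (see \cite{CW}), and these act on
Hochschild homology as they do on cohomology \cite[Thm.~1.2]{MS}. The dual of
$HH_{-2}(\cA_X)$ is the space of maps of kernels from $[2]$ to the Serre functor,
and pairing $\mathrm{Tr}$ with the Calabi--Yau isomorphism gives the trace of
Serre duality. So for a nonzero map $\varphi\colon F\to F'$ in $\cA_X$ there is a
map $\psi\colon F'\to F[2]$ with $\mathrm{Tr}(\psi\varphi)\neq0$. Then
$\mathrm{Tr}(\Phi\psi\circ\Phi\varphi)=\Phi\,\mathrm{Tr}(\psi\varphi)\ne0$, so
$\Phi\varphi\neq0$.
\end{proof}

For a point $x\in X$ put $K_x=\Phi(\cO_x)$.

\begin{lemma}\label{lExt}
For all $x,z\in X$ we have $\Ext^i(K_z,K_x)=0$ unless $0\le i\le2$. Outside a
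closed subset of codimension at least two in $X\times X$, only $\Ext^1$ is
nonzero.
\end{lemma}

\begin{proof}
By Serre duality in $\cA_{X'}$, it suffices to treat $i\le0$. By \eqref{eRes},
the object $K_x(1)$ is represented on $\bP^5$ by a complex
\[
\cO(-2)^9\to\cO(-1)^{18}\to\cO^9
\]
in degrees $-2,-1,0$, whose first map is injective. Its cohomology sheaf in
degree $0$ is globally generated, and the one in degree $-1$ has no sections.
Hence $\Ext^i(K_z,K_x)=0$ for $i<0$.

We may discard the pairs for which $x$ or $z$ lies on the surface $l_1=l_3=0$.
Then Lemma~\ref{lSupp} and $(*)$ show that $K_x(1)$ and $K_z(1)$ are
three-dimensional Ulrich sheaves of multiplicity $9$. Let
$\varphi\colon K_z(1)\to K_x(1)$ be nonzero.

Suppose that $\varphi$ is an isomorphism. Then $\Supp K_x$ contains the quadric
section $D(z,\cdot)=0$ of $X'$. For fixed $x$ there are finitely many such
quadric sections. The map $z\mapsto D(z,\cdot)$ to $|\cO_{X'}(2)|$ is given by
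quadrics without base points, so it is finite. These pairs therefore form a set
of dimension at most four.

Otherwise $\im\varphi$ has multiplicity $3$ or $6$. In the first case the image
is determinantal, and in the second the kernel and the cokernel are. So each of
$\Supp K_x$ and $\Supp K_z$ contains the support of a determinantal sheaf. By
Lemma~\ref{lDet} there are finitely many such supports. Choose on each a point
$y$ with $(l_1'(y),l_3'(y))\neq0$. By Lemma~\ref{lSupp}, the points $x$ for which
$\Supp K_x$ contains one of the chosen points form a proper closed subset
$\Xi\subset X$. Our pair lies in $\Xi\times\Xi$.
\end{proof}

\begin{proposition}\label{pEquiv}
For every $V\in\cU$, the functor $\Phi\colon\cA_X\to\cA_{X'}$ is an equivalence.
\end{proposition}

\begin{proof}
Let $C\in\Db(X\times X)$ be the cone of the map of kernels which gives the unit
$\pr\to\Phi^R\Phi\circ\pr$. Up to a fixed shift, the derived fibre of $C$ at
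$(x,z)$ is the cone of
\[
\Phi\colon\Ext^*(\pr\cO_z,\pr\cO_x)\to\Ext^*(K_z,K_x).
\]
This map is injective by Lemma~\ref{lFaithful}, so the fibre is its cokernel. By
Lemma~\ref{lIsom} the cokernel has Euler characteristic zero. By Lemma~\ref{lExt}
it lies in degrees $0,1,2$, and outside codimension two it lies in degree $1$
and hence vanishes. So $C$ is locally a three-term complex of vector bundles
which is exact outside codimension two. By $(*)$ it is a shift of a sheaf. By
Lemma~\ref{lIsom} again, its Hilbert polynomial is, up to sign,
\[
\chi(C(n,n))=\chi\bigl(\Phi\cO(-n),\Phi\cO(n)\bigr)
-\chi\bigl(\pr\cO(-n),\pr\cO(n)\bigr)=0 .
\]
Thus $C=0$, and $\Phi$ is fully faithful on $\cA_X$.

Its image is admissible. As the Serre functor of $\cA_{X'}$ is a shift, the image
is an orthogonal summand. But $\cA_{X'}$ is indecomposable \cite[Ch.~7]{Huy23},
so $\Phi$ is an equivalence.
\end{proof}

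\begin{proof}[Proof of Theorem~\ref{tMain}]
The statement on the equation follows from Proposition~\ref{pEquation} and
Lemma~\ref{lBasic}~a). Propositions~\ref{pBir} and~\ref{pEquiv} give the
birationality and the equivalence.

Suppose that $X$ is very general and $X\cong X'$. Identifying the two, $\Phi$
becomes a Hodge isometry of $\tH(X)$, so $\Phi\tau=\pm\tau$ by
Lemma~\ref{lGeneral}. By \eqref{eGlue} we have $\Phi\mu\mp\mu=3(\Phi w\mp w)$.
Hence $\Phi\mu\mp\mu$ is divisible by $3$ in
$T(X)^\perp=A_2\oplus\langle\alpha_1,\alpha_2\rangle$. Its second component is
$\alpha_1'-\alpha_3'$, which has self-intersection $12$. This is a contradiction.
The locus in $\cU$ where $X\cong X'$ is closed, because the moduli space of
smooth cubics is separated. So $X\not\cong X'$ for general $V$, which completes
(1) and (2). Part (3) now follows from Proposition~\ref{pCount}.
\end{proof}

\section{Special non-syzygetic cubic fourfolds}\label{sExamples}

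We end by showing that the qualifications in Theorem~\ref{tMain} cannot be
removed.

\begin{example}\label{xPlanes}
\emph{A smooth non-syzygetic cubic with no equation \eqref{eX}.}
In coordinates $x_1,x_2,x_3,y_1,y_2,y_3$, consider the planes
$\Pi_i=\{x_j=x_k=y_i=0\}$, where $\{i,j,k\}=\{1,2,3\}$. Any two of them meet in a
point. The ideal of their union is generated by the $x_ix_j$ with $i\ne j$, the
$x_iy_i$, and $y_1y_2y_3$. Let $X$ be a very general cubic containing them.

Along $\Pi_1$ the three normal derivatives of $f$ are general conics in the
ideals $(x_1,y_2)$, $(x_1,y_3)$ and $(x_1,y_2y_3)$, and these have no common
zero. By symmetry and Bertini's theorem, $X$ is smooth. On the hyperplane $x_3=0$
we have
\begin{equation}\label{eEx}
f=\det\begin{pmatrix}x_1&cy_3&m_1\\y_2&m_2&m_3\\0&x_2&y_1\end{pmatrix}
\end{equation}
with $c\neq0$ and general linear forms $m_i$. The first two rows define a smooth
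cubic scroll $T_1$. The last two define the union of $\Pi_1$ and a quadric
surface residual to $\Pi_2$. So $T_1=h^2+\Pi_1-\Pi_2$ by Lemma~\ref{lDet}~a). In
the same way, $x_1=0$ contains a smooth scroll $T_2=h^2+\Pi_2-\Pi_3$. The classes
$h^2,\Pi_1,\Pi_2,\Pi_3$ have square $3$ and pairwise products $1$. Hence
$T_1\cdot T_2=1$, and $X$ is non-syzygetic.

The ideal contains a $29$-dimensional space of cubics, and the stabiliser of the
planes in $\mathrm{GL}_6$ has dimension $12$. A smooth cubic contains finitely
many planes, so the family has $17$ moduli. Thus the four classes above span
$A(X)\otimes\bQ$. Let $\alpha\in A(X)$ satisfy $\alpha\cdot h^2=0$ and
$\alpha^2=4$, and put $n_i=\alpha\cdot\Pi_i$. Inverting the intersection matrix
gives $6\sum n_i^2-(\sum n_i)^2=48$. Up to order and sign, the integer solutions
are $(2,-2,0)$ and $(1,2,3)$. The second gives
$\alpha=\Pi_3-\frac12(h^2-\Pi_2)$. This is impossible, because $h^2$ and
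$\frac12(h^2-\Pi_2)$ would span a lattice of discriminant $2$, which no smooth
cubic has \cite[Thm.~1.0.1]{Has}. So $\alpha=\Pi_i-\Pi_j$.

By Lemma~\ref{lDet}, the only determinantal sheaves on $X$ therefore come from
the matrix in \eqref{eEx}, its transpose, and their analogues on $x_1=0$ and
$x_2=0$. In an equation \eqref{eX}, the $L_i$ would be the $x_i$ up to order and
scale, and $M|_{x_3=0}$ would be equivalent to the matrix in \eqref{eEx} or its
transpose. The last row of that matrix vanishes on $\Pi_1$. So it has rank at
most one at some point of $\Pi_1\subset\{x_2=x_3=0\}$, contradicting
Lemma~\ref{lBasic}~a).
\end{example}

\begin{example}\label{xDual}
\emph{Singular and trivial Gale duals.}
The point $y=(E_{11},(1,0,0))$ is singular on $\widehat X$. The hyperplane
section $\widehat X\cap\bP(y^\perp)$ is the cubic $\det M=M_{11}l_2l_3$ in
$\bP^{10}$. Its singular locus is given by $\adj M=l_2l_3E_{11}$ and
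$M_{11}l_2=M_{11}l_3=0$, and has dimension four. For a general $V\subset y^\perp$
the cubic $X$ is therefore smooth, while $X'$ is singular at $y$.

Next let $\mathcal Q\subset\bP(W)$ be the ten-dimensional quadric of isotropic
vectors. At a singular point of $\widehat X\cap\mathcal Q$ we have $\adj M=cM$
and $l_jl_k=cl_i$ for some $c$, where $\{i,j,k\}=\{1,2,3\}$. For $c=0$ these
points form the four-dimensional set
$\operatorname{Sing}\widehat X\cap\mathcal Q$. Otherwise we scale to $c=1$. Then
$M=0$ or $M^2=1$, and there are finitely many $l$, so the dimension is again at
most four. By Kleiman's transversality theorem, a general maximal isotropic
subspace $V$ gives a smooth cubic $X$. Here $V^\perp=V$, so $X'=X$.
\end{example}

\end{document}
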